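# Minimax Learning of Bounded Low-Degree Polynomials on the Discrete Cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function $f:\{-1,1\}^n\to[-1,1]$ of degree at most $d$ is known to be learnable, to squared $L_2$ error $\epsilon$, from $O_d(\epsilon^{-d-1}\log n)$ uniformly random examples. Eskenazis, Ivanisvili and Streck left open whether this dependence on $\epsilon$ is needed. We determine the sample complexity, up to factors depending only on $d$, for every dimension $n$, every small $\epsilon$ and every noise level $\sigma\ge0$. It is
$$
\Big(1+\frac{\sigma^2}{\epsilon}\Big)\Big(m^d+m\log\frac{en}{m}\Big),\qquad m=\min\{n,\lfloor 1/\epsilon\rfloor\}.
$$
For exact labels the correct exponent is therefore $d$, and the coefficient of $\log n$ is only linear in $1/\epsilon$, whatever the degree.

We also determine the metric entropy of the class, and give a polynomial-time algorithm that uses $O_d(\epsilon^{-d}\log n)$ exact examples. The minimax rate carries over to low-degree quantum observables.

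**Keywords:** low-degree learning, minimax risk, metric entropy, junta, model selection, Bohnenblust–Hille inequality.

## 1. Introduction

Approximation by low-degree polynomials is a basic method for learning functions of many binary variables. The model problem is to estimate a bounded function of degree at most $d$ on $\{-1,1\}^n$, to squared $L_2$ error $\epsilon$, from its values at uniformly random points. Linial, Mansour and Nisan [17] estimated every coefficient by an empirical mean, which takes $O_d(\epsilon^{-1}n^d\log n)$ examples. Iyer, Rao, Reis, Rothvoss and Yehudayoff [14] lowered the power of $n$ to $d-1$.

Eskenazis and Ivanisvili [9] then showed that a logarithmic number of examples suffices. By the Bohnenblust–Hille inequality, the coefficients lie in an $\ell_{2d/(d+1)}$-ball whose radius $B_d$ does not depend on $n$. Thresholding the empirical coefficients consequently succeeds with
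$$
O\big(d^2B_d^{2d}\,\epsilon^{-d-1}\log n\big)\tag{1.1}
$$
examples. The method has been extended to quantum observables, cyclic groups and Hamming schemes [25, 16, 5]. The subexponential bound on $B_d$ in [6] has recently been replaced by polynomial bounds [13, 23]. None of these works lowers the exponent $d+1$.

Much less is known from below. Eskenazis, Ivanisvili and Streck [10] proved that order $2^d\log n$ examples are necessary for large $n$. Their bound does not grow as $\epsilon\to0$, and they state in their Section 1.2 that it is unknown whether the behavior $\epsilon^{-d-1}$ is needed. They also placed the metric entropy of the class at squared radius $\epsilon$, for large $n$, between $c2^d\log n$ and $2^{Cd}\epsilon^{-2}\log n$. Estimation under the sup-norm loss is a different problem and is treated in [24].

In this paper we close both gaps for every fixed degree. For exact labels and $n\ge\epsilon^{-2}$, the number of examples needed is of order
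$$
\epsilon^{-d}+\epsilon^{-1}\log n .
$$
The two costs in (1.1) thus add rather than multiply. The reason is that only about $1/\epsilon$ variables matter at accuracy $\epsilon$. Locating them costs $\epsilon^{-1}\log n$, and fitting a polynomial in them costs $\epsilon^{-d}$. Noise of level $\sigma$ multiplies the total by $1+\sigma^2/\epsilon$. The exponent $d+1$ is therefore correct for noise of constant size, but not for exact labels.

The upper bound combines a junta approximation with selection among finitely many sparse candidates. For the lower bound, a packing alone is not enough, because an exact real-valued label can carry arbitrarily many bits. We overcome this with a superposition argument from sparse recovery [8].

Section 2 contains notation, the known results that we use, and the approximation and entropy bounds. Section 3 gives the estimator and the matching upper and lower bounds. Section 4 treats polynomial-time estimation and quantum observables, and Section 5 is a discussion. Two general inequalities are proved in Section 6, and the remaining proofs are in Section 7.

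## 2. Preliminaries

### 2.1. Notation and definitions

The cube $\{-1,1\}^n$ carries the uniform probability measure. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L_2$ norm and inner product, and $\|\cdot\|_p$ for the other $L_p$ norms. Every function has an expansion $f=\sum_S\theta_S(f)x^S$, where $x^S=\prod_{i\in S}x_i$. Let $\mathcal P_{n,d}$ be the span of the $x^S$ with $|S|\le d$, and let
$$
\mathcal F_{n,d}=\{f\in\mathcal P_{n,d}:\|f\|_\infty\le1\}.
$$
The dimension of $\mathcal P_{k,d}$ is $D(k)=\sum_{j\le d}\binom kj$, and it satisfies $(k/d)^d\le D(k)\le(k+1)^d$.

We observe i.i.d. pairs $(X_i,Y_i)$, $1\le i\le N$, with $X_i$ uniform and
$$
Y_i=f(X_i)+\xi_i,\qquad E(\xi_i\mid X_i)=0,\qquad E(\xi_i^2\mid X_i)\le\sigma^2 .\tag{2.1}
$$
The *sample complexity* $N^*=N^*(n,d,\epsilon,\sigma)$ is the least $N$ for which some estimator $\hat f$, possibly randomized, satisfies
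$$
P\big(\|\hat f-f\|^2\le\epsilon\big)\ge2/3
$$
for all $f\in\mathcal F_{n,d}$ and all noise laws obeying (2.1). The case $\sigma=0$ is the random example model of [9, 10].

The *metric entropy* $H(\epsilon)$ is the logarithm of the least size of a set $\mathcal G\subset\mathcal P_{n,d}$ such that $\min_{g\in\mathcal G}\|f-g\|^2\le\epsilon$ for every $f\in\mathcal F_{n,d}$. Note that $\epsilon$ always denotes a squared distance.

For $0<\epsilon\le1$, put $m=n\wedge\lfloor1/\epsilon\rfloor$ and
$$
\Psi=m^d+m\log\frac{en}m .
$$
To follow the dependence on the degree, we also use
$$
\overline\Psi=B_d^{2d}m^d+m\log\frac{en}m,\qquad
\underline\Psi=\Big(\frac m{1000d}\Big)^d+m\log\frac{en}m ,
$$
with $B_d$ as in Proposition 1 below. Logarithms are natural. The letters $c,C$ denote positive absolute constants that may change from line to line. The symbol $\asymp_d$ means equality up to factors depending only on $d$.

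### 2.2. Inequalities for low-degree polynomials

**Proposition 1** (Bohnenblust–Hille inequality; Defant, Mastyło and Pérez [6]). *Let $q=2d/(d+1)$. There is a constant $1\le B_d\le C\exp(C\sqrt{d\log d})$ such that, for every $n$ and every $f\in\mathcal F_{n,d}$,*
$$
\sum_S|\theta_S(f)|^q\le B_d^q .
$$

By [13, 23], one may take $B_d\le Cd^C$. Our results hold with any valid choice of $B_d\ge1$.

Let $\kappa_j$ be the supremum of $\|g\|/\|g\|_1$ over nonzero $g$ of degree at most $j$ in any number of variables.

**Proposition 2** ([19], Bonami's lemma and Theorem 9.22). *Every $g\in\mathcal P_{n,d}$ satisfies $\|g\|_4^4\le9^d\|g\|^4$. Moreover, $1\le\kappa_j\le e^j$.*

We also use two classical facts [4]. If a univariate polynomial $p$ of degree at most $d$ satisfies $|p|\le1$ on $[-1,1]$, then $|p'(1)|\le d^2$ (Markov) and $|p(t)|\le(2t)^d$ for $t\ge1$ (Chebyshev).

### 2.3. Two estimation tools

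**(Median of means.)** Split $K\ell$ i.i.d. copies of a variable $Z$ into $K$ blocks of size $\ell$, with $K$ odd. Let $\operatorname{MOM}(Z)$ be the median of the block averages.

**Proposition 3.** *We have*
$$
P\Big(|\operatorname{MOM}(Z)-EZ|>2\sqrt{EZ^2/\ell}\Big)\le e^{-K/8}.
$$

This bound is standard. Each block fails with probability at most $1/4$ by Chebyshev's inequality, and Hoeffding's inequality bounds the probability that half of the blocks fail.

**(Least squares.)** The following is a special case of Theorem 1.1 of Oliveira [21].

**Proposition 4.** *Let $V_1,\dots,V_N$ be i.i.d. in $\mathbb R^D$, with $EV_1V_1^{\top}=I$ and $E(a^{\top}V_1)^4\le L$ for all unit vectors $a$. If $N\ge CLD$, then with probability at least $5/6$,*
$$
\frac1N\sum_iV_iV_i^{\top}\succeq \frac12I .
$$

### 2.4. Junta approximation and metric entropy

For $J\subset\{1,\dots,n\}$, let $f_J=\sum_{S\subset J}\theta_S(f)x^S$. This is the conditional expectation of $f$ given the variables in $J$, so $f_J\in\mathcal F_{n,d}$ whenever $f\in\mathcal F_{n,d}$. Put
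$$
A_d=2d^2\kappa_{d-1}\le C^d .
$$

**Theorem 1** (Approximation and entropy bounds).

*(i) For every $f\in\mathcal F_{n,d}$ and $1\le k\le n$, there is a set $J$ of size $k$ such that*
$$
\|f-f_J\|^2\le A_d^2/k .
$$

*(ii) For $1/n\le\epsilon\le10^{-3}$, we have $c\,\underline\Psi\le H(\epsilon)\le C^d\,\overline\Psi$. In particular,*
$$
H(\epsilon)\asymp_d\epsilon^{-d}+\epsilon^{-1}\log(en\epsilon).
$$

*(iii) For each $d$ there is $\epsilon_d>0$ such that, for $0<\epsilon\le\epsilon_d$,*
$$
\frac{c\,\kappa_{d-1}^2}{\epsilon}\le\liminf_{n\to\infty}\frac{H(\epsilon)}{\log n}\le\limsup_{n\to\infty}\frac{H(\epsilon)}{\log n}\le\frac{Cd^4\kappa_{d-1}^2}{\epsilon}.
$$
*Furthermore, $\kappa_{d-1}^2\ge3^{d-2}/d^2$.*

**Remark 1.** Part (i) gives a junta on $2^{O(d)}/\epsilon$ variables. The theorem of Dinur, Friedgut, Kindler and O'Donnell [7], used in [10], gives $2^{O(d)}/\epsilon^2$ variables, although it also covers approximate polynomials. The order $1/k$ in (i) is optimal, as the average of $2k$ variables shows. The proof is a short combination of Proposition 2 with the bound on $L_1$ influences from [1, 11]. The corresponding bound on the largest single influence is due to O'Donnell and Zhao [20].

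**Remark 2.** Part (iii) identifies the coefficient of $\log n$, up to a polynomial factor in $d$, in terms of a moment comparison constant. For small $\epsilon$, the base $2$ in the lower bound of [10] is not the correct one.

### 2.5. Reading the rate from model selection

In the theory of model selection [2], an estimator chosen among subset models pays for three things: approximation, the parameters of a model, and the logarithm of the number of models. Wang, Paterlini, Gao and Yang [26] express the resulting balance, for $\ell_q$-hulls, through one effective model size. The number $m$ plays that role here.

What matters is which subsets serve as models. If they are arbitrary sets of monomials, Proposition 1 calls for about $\epsilon^{-d}$ monomials, and each costs $\log n$ to locate. Theorem 1(i) shows that the monomials can be confined to about $1/\epsilon$ variables. So we take sets of variables as models. A model of size $m$ has about $m^d$ parameters, and the logarithm of the number of such models is about $m\log(en/m)$. The sum of these two terms is $\Psi$.

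## 3. Learning from random examples

### 3.1. The estimator

If $n\le1/\epsilon$, we use least squares on $\mathcal P_{n,d}$. Otherwise we proceed in three steps.

**Step I.** For $0<\eta\le1$, define
$$
k=n\wedge\lceil A_d^2/\eta\rceil,\qquad s=(B_d^2/\eta)^d,\qquad\tau=\sqrt{\eta/s},
$$
and form the finite set
$$
\mathcal G_\eta=\Big\{\tau\sum_{S\subset J,\ |S|\le d}z_Sx^S:\ |J|=k,\ z_S\in\mathbb Z,\ \sum_S|z_S|\le s\Big\}.\tag{3.1}
$$
Take $\mathcal G=\mathcal G_{\epsilon/50}$.

**Step II.** For distinct $g,h\in\mathcal G$, let $u_{gh}=(h-g)/\|h-g\|$. Using $K$ blocks of size $\ell$, compute
$$
T(g,h)=\operatorname{MOM}\big((Y-g(X))\,u_{gh}(X)\big).
$$
Here $\ell=\lceil64\cdot9^d+1600\sigma^2/\epsilon\rceil$, and $K$ is the least odd integer that is at least $8\log(3|\mathcal G|^2)$.

**Step III.** Output a minimizer $\hat f$ of $\max_{h\ne g}T(g,h)$ over $g\in\mathcal G$.

Steps II and III are a form of selection by robust tests, as in Birgé [3] and Lugosi and Mendelson [18].

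### 3.2. Upper bounds

**Theorem 2.** *For all $n,d\ge1$, $0<\epsilon\le1$ and $\sigma\ge0$,*
$$
N^*\le C^d\Big(1+\frac{\sigma^2}\epsilon\Big)\overline\Psi .
$$

**Remark 3.** When $n>1/\epsilon$, confidence $1-\delta$ is obtained by adding $\log(1/\delta)$ to $\overline\Psi$; see Theorem 7. Only a conditional second moment of the noise is used.

### 3.3. Lower bounds

**Theorem 3.** *For all $n,d\ge1$, $0<\epsilon\le10^{-3}$ and $\sigma\ge0$,*
$$
N^*\ge c\Big(1+\frac{\sigma^2}\epsilon\Big)\underline\Psi .
$$
*In addition,*
$$
\liminf_{n\to\infty}\frac{N^*}{\log n}\ge c\Big(1+\frac{\sigma^2}\epsilon\Big)\frac{2^d}{\epsilon}.
$$

**Remark 4.** The proof uses only exact labels and $N(0,\sigma^2)$ noise. Gaussian noise can be added to exact labels, so the theorem remains true when the noise is known to be $N(0,\sigma^2)$.

### 3.4. The minimax rates

Theorems 2 and 3 together give the main result.

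**Theorem 4.** *For all $n,d\ge1$, $0<\epsilon\le10^{-3}$ and $\sigma\ge0$, with $m=n\wedge\lfloor1/\epsilon\rfloor$,*
$$
N^*(n,d,\epsilon,\sigma)\asymp_d\Big(1+\frac{\sigma^2}\epsilon\Big)\Big(m^d+m\log\frac{en}m\Big).
$$
*In particular, for exact labels,*
$$
N^*(n,d,\epsilon,0)\asymp_d
\begin{cases}
\epsilon^{-d}+\epsilon^{-1}\log(en\epsilon)&\text{if } n\ge1/\epsilon,\\
n^d&\text{if } n<1/\epsilon .
\end{cases}
$$

**Remark 5.** In the range $n^{-1/2}\le\epsilon\le10^{-3}$, we can solve for $\epsilon$. The best squared error attainable from $N$ examples is then of order
$$
\frac{\log n}N+N^{-1/d}+\sigma\sqrt{\frac{\log n}N}+\Big(\frac{\sigma^2}N\Big)^{1/(d+1)} .
$$
The terms involving $n$ are those of linear regression under an $\ell_1$ constraint. The degree changes only the exponents of the dimension-free terms.

## 4. Efficient estimation and quantum observables

### 4.1. A polynomial-time algorithm

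The estimator of Section 3.1 searches a set whose size is exponential in $1/\epsilon$. The optimal exponent of $\epsilon$ can be reached efficiently if one accepts a multiplicative logarithm.

**Theorem 5.** *Let $0<\epsilon,\delta<1$. There is an algorithm which, for every $f\in\mathcal F_{n,d}$, attains $\|\hat f-f\|^2\le\epsilon$ with probability at least $1-\delta$ from*
$$
N\le CB_d^{2d}\Big(1+\frac{\sigma^2}\epsilon\Big)\epsilon^{-d}\log\frac{D(n)}\delta
$$
*examples. It uses $O(dND(n))$ arithmetic operations.*

For $\sigma=0$, this improves (1.1) by a factor $1/\epsilon$. The algorithm repeats the thresholding step of [9], each time estimating the coefficients of the current residual. Reducing the variance in this way is a familiar device in sparse Fourier algorithms; see, e.g., [12].

### 4.2. Low-degree observables

Let $O=\sum_P\alpha_PP$ be a Hermitian operator on $n$ qubits with operator norm at most one. Suppose the sum runs over Pauli strings $P$ with $|P|\le d$ non-identity factors. In the model of Volberg and Zhang [25], an example consists of a uniform $x\in\{-1,1\}^{3n}$ and the value $\operatorname{tr}(O\varrho_x)$, where
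$$
\varrho_x=\bigotimes_{i=1}^n\frac12\Big(I+\frac{x_{i,1}\mathsf X+x_{i,2}\mathsf Y+x_{i,3}\mathsf Z}3\Big).
$$
We allow noise as in (2.1). The loss is $\sum_P(\hat\alpha_P-\alpha_P)^2$.

**Theorem 6.** *For $0<\epsilon\le10^{-3}36^{-d}$, the least number of examples that gives loss at most $\epsilon$ with probability at least $2/3$, for every such $O$, is $\asymp_d(1+\sigma^2/\epsilon)\Psi$.*

## 5. Discussion

Theorem 4 settles the dependence on accuracy, dimension and noise for each fixed degree. It does not fully settle the dependence on the degree. In the coefficient of $\log n$, our bounds on $N^*$ differ by a factor $2^{O(d)}$. In the term $m^d$ they differ by $(2d)^{O(d)}$, given the polynomial bounds on $B_d$.

A second question is computational. The sum $\epsilon^{-d}+\epsilon^{-1}\log n$ is attained by a search over sets of variables, while our efficient algorithm needs the product $\epsilon^{-d}\log n$. The functions behind the term $m^d$ have a dense block of small coefficients on $m$ variables. Finding such a block among $n$ variables resembles a planted dense subgraph problem. We do not know whether the additive rate is attainable in time polynomial in $n$ and $1/\epsilon$ when $d\ge2$.

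## 6. A general oracle inequality and a general lower bound

**Theorem 7.** *Let $f\in\mathcal P_{n,d}$, and let $\mathcal G\subset\mathcal P_{n,d}$ be finite with $|\mathcal G|\ge2$. Suppose that $\ell\ge64\cdot9^d$ and that $K\ge8\log(|\mathcal G|^2/\delta)$ is odd. Then, with probability at least $1-\delta$, the estimator defined by the statistics $T(g,h)$ and Step III satisfies*
$$
\|\hat f-f\|\le5r,\qquad r=\max\Big\{\min_{g\in\mathcal G}\|g-f\|,\ \frac{8\sigma}{\sqrt\ell}\Big\}.
$$

*Proof.* The variable $Z=(Y-g(X))u_{gh}(X)$ has mean $\langle f-g,u_{gh}\rangle$. By (2.1), the Cauchy–Schwarz inequality and Proposition 2,
$$
EZ^2\le\|f-g\|_4^2\,\|u_{gh}\|_4^2+\sigma^2\le9^d\|f-g\|^2+\sigma^2 .
$$
By Proposition 3 and a union bound, with probability at least $1-\delta$ all pairs $g\ne h$ satisfy
$$
|T(g,h)-\langle f-g,u_{gh}\rangle|\le\tfrac14\big(\|f-g\|+r\big).
$$
We work on this event.

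Let $g^*$ be an element of $\mathcal G$ nearest to $f$. For every $h\neq g^*$ we have $T(g^*,h)\le r+r/2$. If $\hat f=g^*$, there is nothing more to prove. Otherwise, the choice of $\hat f$ gives $T(\hat f,g^*)\le3r/2$. With $u=u_{\hat fg^*}$,
$$
\langle f-\hat f,u\rangle=\|g^*-\hat f\|+\langle f-g^*,u\rangle\ge\|f-\hat f\|-2r .
$$
Hence $\frac34\|f-\hat f\|-\frac94r\le\frac32r$, that is, $\|f-\hat f\|\le5r$. ∎

For $v>0$, call a finite set $\mathcal C\subset\mathcal F_{n,d}$ a *$v$-code* if it has the following three properties:

- $\|g\|^2\le v$ for all $g\in\mathcal C$;
- $\|g-g'\|^2\ge v/2$ for all distinct $g,g'\in\mathcal C$;
- for some $b>0$, all members of $\mathcal C$ take values in $b\mathbb Z$.

The next bound does not depend on $b$. Its first step adapts the geometric superposition of codewords used by Do Ba, Indyk, Price and Woodruff [8].

**Theorem 8.** *Let $0<\epsilon\le10^{-3}$, and let $\mathcal C$ be a $v$-code with $v\ge100\epsilon$. Then $H(\epsilon)\ge\log|\mathcal C|$ and*
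$$
N^*\ge c\Big(1+\frac{\sigma^2}\epsilon\Big)\big(1+\log|\mathcal C|\big).
$$

*Proof.* After scaling the code down, we may assume that $v=100\epsilon$. Distinct codewords are more than $2\sqrt\epsilon$ apart, which gives the entropy bound.

Fix a successful estimator that uses $N$ examples. Write $\mathbf X=(X_1,\dots,X_N)$ and
$$
\Lambda=\tfrac23\log|\mathcal C|-\log2 .
$$

*Exact labels.* Let $G_1,\dots,G_R$ be independent and uniform on $\mathcal C$, and independent of $\mathbf X$. For $1\le j\le R$, define
$$
f^{(j)}=\frac12\sum_{i=j}^R8^{\,j-i}G_i .
$$
The weights sum to at most $4/7$, so $f^{(j)}\in\mathcal F_{n,d}$. Moreover,
$$
\|2f^{(j)}-G_j\|\le\sqrt v/7,\qquad f^{(j+1)}=8\big(f^{(j)}-G_j/2\big)\quad(j<R).
$$
Let $W=(f^{(1)}(X_i))_{i\le N}$. By the recursion, the exact labels of $f^{(j)}$ at $\mathbf X$ can be computed from $(\mathbf X,W,G_1,\dots,G_{j-1})$. Run the estimator on these labels. Since $f^{(j)}$ is independent of $\mathbf X$, with probability at least $2/3$ the output satisfies
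$$
\|2\hat f-G_j\|\le\Big(\frac15+\frac17\Big)\sqrt v<\frac12\sqrt{v/2}.
$$
In that case $G_j$ is the unique codeword nearest to $2\hat f$.

Since $G_j$ is independent of $(\mathbf X,G_1,\dots,G_{j-1})$, Fano's inequality gives
$$
I(G_j;W\mid\mathbf X,G_1,\dots,G_{j-1})\ge\Lambda .
$$
Each coordinate of $W$ lies in $[-1,1]\cap\frac b2\,8^{1-R}\mathbb Z$, a set with at most $1+8^R/b$ elements. By the chain rule,
$$
R\Lambda\le I(G_1,\dots,G_R;W\mid\mathbf X)\le N\log(1+8^R/b).
$$
Dividing by $R$ and letting $R\to\infty$, we obtain
$$
N\ge\Lambda/\log8 .\tag{6.1}
$$

*Gaussian noise.* Suppose $\sigma>0$. Let $f$ be uniform on $\mathcal C$ and let the noise be $N(0,\sigma^2)$. The codeword nearest to $\hat f$ equals $f$ with probability at least $2/3$. The mutual information between $f$ and the sample is at most the largest Kullback–Leibler divergence of the sample law from its law under $f=0$. This divergence is at most $Nv/(2\sigma^2)$. Fano's inequality yields
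$$
N\ge\frac{\sigma^2\Lambda}{50\epsilon}.\tag{6.2}
$$

*Two points.* The estimator distinguishes the constant functions $\pm2\sqrt\epsilon$. The corresponding sample laws are therefore at total variation distance at least $1/3$. This forces $N\ge1$. For $\sigma>0$, Pinsker's inequality also gives $8N\epsilon/\sigma^2\ge2/9$.

Together with (6.1) and (6.2), these bounds give $N\ge c(1+\sigma^2/\epsilon)\max\{1,\Lambda\}$, which implies the claim. ∎

## 7. Proofs

We first construct two codes. The first extends the decision tree packing of [10]. The second uses polynomials with random signs, as in the Kahane–Salem–Zygmund inequality [15].

**Proposition 5.**

*(a) Let $g$ be a nonzero integer-valued function of degree at most $d-1$ on $\{-1,1\}^r$, where $r\ge0$, and put $\rho=\|g\|^2/\|g\|_1^2$. Let $k\le n-r$ be a positive multiple of $2^r$. Then there is a $(\rho/k)$-code with*
$$
\log|\mathcal C|\ge\frac k6\log\Big(2\Big\lfloor\frac{n-r}k\Big\rfloor\Big).
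$$

*(b) For $1\le k\le n$, there is a $\frac1{5k}$-code with $\log|\mathcal C|\ge D(k)/8-\log2$.*

*Proof.* (a) Put $L=\lfloor(n-r)/k\rfloor$. Denote the first $r$ variables by $z$, and the next $kL$ variables by $y_{j,l}$, with $j\le k$ and $l\le L$. Let $a_1,\dots,a_k$ list every point of $\{-1,1\}^r$ equally often. With products taken coordinatewise,
$$
\sum_{j=1}^k|g(a_jz)|=k\|g\|_1\quad\text{for every } z .
$$
For a word $u=(u_1,\dots,u_k)$ with $u_j\in\{\pm y_{j,1},\dots,\pm y_{j,L}\}$, define
$$
f_u=\frac1{k\|g\|_1}\sum_{j=1}^kg(a_jz)\,u_j .
$$
Then $f_u\in\mathcal F_{n,d}$, and its values lie in $(k\|g\|_1)^{-1}\mathbb Z$. Terms with different $j$ are orthogonal, so $\|f_u\|^2=\rho/k$. Also $\|u_j-u_j'\|^2\ge2$ whenever $u_j\neq u_j'$. Hence two words that differ in at least $k/4$ places satisfy $\|f_u-f_{u'}\|^2\ge\rho/(2k)$.

Let $Q=2L$. The binary entropy of $1/4$ is less than $0.57$ nats, so a Hamming ball of radius $k/4$ contains at most $e^{0.57k}(Q-1)^{k/4}$ words. Greedy selection gives a code with
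$$
\log|\mathcal C|\ge k\Big(\log Q-\tfrac14\log(Q-1)-0.57\Big)\ge\frac k6\log Q .
$$
The last inequality is checked directly for $Q=2$. For $Q\ge4$, it follows from $\frac7{12}\log4>0.57$.

(b) Put $D=D(k)$ and $b=(5kD)^{-1/2}$. For $u\in\{-1,1\}^D$, let
$$
f_u=b\sum_{S\subset\{1,\dots,k\},\ |S|\le d}u_Sx^S .
$$
This function takes values in $b\mathbb Z$, and $\|f_u\|^2=1/(5k)$. For uniform $u$, Hoeffding's inequality gives
$$
P(\|f_u\|_\infty>1)\le2^{k+1}e^{-5k/2}<1/2 .
$$
By the same inequality, a Hamming ball of radius $D/4$ contains at most a fraction $e^{-D/8}$ of all sign vectors. We can thus select greedily at least $e^{D/8}/2$ vectors with $f_u\in\mathcal F_{n,d}$ and pairwise Hamming distances at least $D/4$. For these, $\|f_u-f_{u'}\|^2\ge b^2D=1/(5k)$. ∎

Three choices of parameters will be used. For $\epsilon\le10^{-3}$, put $k_0=n\wedge\lfloor1/(500\epsilon)\rfloor$, so that $m/1000\le k_0\le m$.

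First, take $r=0$, $g\equiv1$ and $k=k_0$ in (a). Since $(2\lfloor t\rfloor)^3\ge et$ for $t\ge1$, this gives a code $\mathcal C_1$ with
$$
\log|\mathcal C_1|\ge\frac{k_0}{18}\log\frac{en}{k_0}\ge c\,m\log\frac{en}m .\tag{7.1}
$$

Second, take $k=k_0$ in (b). This gives a code $\mathcal C_2$ with
$$
\log|\mathcal C_2|+\log2\ge\frac18\Big(\frac m{1000d}\Big)^d .\tag{7.2}
$$

Third, let $g$ be as in (a) with $\rho\ge100\cdot2^r\epsilon$. Let $k$ be the largest multiple of $2^r$ not exceeding $\rho/(100\epsilon)$. Then $k\ge\rho/(200\epsilon)$, and for large $n$ we obtain codes $\mathcal C_3$ with
$$
\liminf_{n\to\infty}\frac{\log|\mathcal C_3|}{\log n}\ge\frac\rho{1200\epsilon}.\tag{7.3}
$$
In all three cases $v\ge100\epsilon$, so Theorem 8 applies.

### Proof of Theorem 1

(i) Let $\partial_if=\sum_{S\ni i}\theta_S(f)x^{S\setminus\{i\}}$, which has degree at most $d-1$. The multilinear extension of $f$ is bounded by one on $[-1,1]^n$.

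Fix a point $x$ of the discrete cube and a set $U$ of coordinates. Let $p(t)$ be the value of $f$ after the coordinates of $x$ in $U$ are multiplied by $t$. Markov's inequality for polynomials gives
$$
\Big|\sum_{i\in U}x_i\,\partial_if(x)\Big|=|p'(1)|\le d^2 .
$$
Apply this to the set of positive terms and to the set of negative terms. We get $\sum_i|\partial_if(x)|\le2d^2$ for every $x$. Therefore
$$
\sum_i\|\partial_if\|\le\kappa_{d-1}\sum_i\|\partial_if\|_1\le A_d .
$$
Let $J$ index the $k$ largest of the numbers $\|\partial_if\|$. Each of the remaining numbers is at most $A_d/k$, so
$$
\|f-f_J\|^2=\sum_{S\not\subset J}\theta_S(f)^2\le\sum_{i\notin J}\|\partial_if\|^2\le A_d^2/k .
$$

(ii) We first show that the set $\mathcal G_\eta$ in (3.1) satisfies
$$
\min_{g\in\mathcal G_\eta}\|f-g\|^2\le2\eta\quad\text{for every } f\in\mathcal F_{n,d}.\tag{7.4}
$$
Take $J$ from (i), with $k$ as in Step I. Then $\|f-f_J\|^2\le\eta$, trivially so if $k=n$.

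For $S\subset J$, let $z_S$ be $\theta_S(f)/\tau$ rounded toward zero. The parameters satisfy $(B_d/\tau)^q=(B_d^2s/\eta)^{d/(d+1)}=s$. Since $1\le q\le2$, Proposition 1 gives
$$
\sum_S|z_S|\le\sum_S|z_S|^q\le\sum_S|\theta_S(f)/\tau|^q\le s
$$
and
$$
\sum_{S\subset J}\big(\theta_S(f)-\tau z_S\big)^2\le\sum_S\min\{|\theta_S(f)|,\tau\}^2\le\tau^2\sum_S|\theta_S(f)/\tau|^q\le\tau^2s=\eta .
$$
The rounding error is orthogonal to $f-f_J$, so (7.4) follows.

Next we count lattice points, as in the entropy estimates for $\ell_q$-balls [22]. Put $s_0=\lfloor s\rfloor\ge s/2$. Separating positive and negative parts shows that, for each $J$, there are at most $\binom{2D(k)+s_0}{s_0}$ admissible vectors $z$. Since $k+1\le3A_d^2/\eta$ and $B_d\ge1$, we have $D(k)/s\le(3A_d^2)^d$. Thus
$$
\log\binom{2D(k)+s_0}{s_0}\le s\log\Big(e\big(1+4(3A_d^2)^d\big)\Big)\le Cd^2s .
$$
Accounting for the choice of $J$, we obtain
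$$
\log|\mathcal G_\eta|\le k\log\frac{en}k+Cd^2B_d^{2d}\eta^{-d}.\tag{7.5}
$$

Now suppose that $1/n\le\epsilon\le1$ and $\epsilon/50\le\eta\le\epsilon$. Then $m\ge1/(2\epsilon)$ and $m\le k\le C^dm$, so
$$
\log|\mathcal G_\eta|\le C^d\,\overline\Psi .\tag{7.6}
$$
The choice $\eta=\epsilon/2$ proves the upper bound on $H(\epsilon)$.

The lower bound follows from Theorem 8, (7.1) and (7.2). The term $\log 2$ in (7.2) is absorbed because (7.1) already gives $H(\epsilon)\ge c$.

(iii) The upper bound follows from (7.4) and (7.5) with $\eta=\epsilon/2$, since then $k\le Cd^4\kappa_{d-1}^2/\epsilon$.

For the lower bound, choose $r$ and a function $g$ on $\{-1,1\}^r$, of degree at most $d-1$, with $\rho>\kappa_{d-1}^2/2$. We may take its coefficients rational by continuity, and then integer by scaling. Set $\epsilon_d=\min\{10^{-3},\rho2^{-r}/100\}$ and apply (7.3) and Theorem 8.

It remains to bound $\kappa_{d-1}$ from below. Put $j=\lfloor(d-1)/2\rfloor$, and on $\{-1,1\}^r$ take
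$$
g=\Big(\sum_{|S|=j}x^S\Big)^2 .
$$
Then $\|g\|_1=\binom rj$. A monomial of degree $2i$ has coefficient $\binom{2i}i\binom{r-2i}{j-i}$ in $g$. By Parseval's identity,
$$
\lim_{r\to\infty}\frac{\|g\|^2}{\|g\|_1^2}=\sum_{i=0}^j\binom ji^2\binom{2i}i\ge\frac1{2j+1}\sum_{i=0}^j\Big(\binom ji2^i\Big)^2\ge\frac{9^j}{(2j+1)(j+1)}\ge\frac{3^{d-2}}{d^2}.
$$
The second inequality is Cauchy–Schwarz. ∎

### Proof of Theorem 2

Suppose $n>1/\epsilon$. By (7.4), $\min_{g\in\mathcal G}\|g-f\|\le\sqrt\epsilon/5$. The choice of $\ell$ gives $8\sigma/\sqrt\ell\le\sqrt\epsilon/5$. Theorem 7 with $\delta=1/3$ therefore yields $\|\hat f-f\|^2\le\epsilon$ with probability at least $2/3$. By (7.6), the number of examples used is
$$
K\ell\le C^d(1+\sigma^2/\epsilon)\overline\Psi .
$$

Suppose $n\le1/\epsilon$, so that $m=n$. Put $D=D(n)\le(2m)^d$ and $V_i=(X_i^S)_{|S|\le d}$. By Proposition 2, Proposition 4 applies with $L=9^d$ once $N\ge C9^dD$. On the resulting event, the least squares estimator satisfies
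$$
\|\hat f-f\|^2\le4\Big|\frac1N\sum_i\xi_iV_i\Big|^2 ,
$$
where $|\cdot|$ is the Euclidean norm. The right side has expectation at most $4\sigma^2D/N$. If also $N\ge24\sigma^2D/\epsilon$, it exceeds $\epsilon$ with probability at most $1/6$. The total failure probability is at most $1/3$. ∎

### Proof of Theorem 3

For the first bound, apply Theorem 8 to $\mathcal C_1$ and $\mathcal C_2$, and use (7.1) and (7.2).

For the second, take $r=d-1$ and let $g$ be the indicator of one point of $\{-1,1\}^r$. Then $\rho=2^{d-1}\ge100\cdot2^r\epsilon$. The claim follows from (7.3) and Theorem 8. ∎

### Proof of Theorem 5

Put $T=\lceil\log_2(1/\epsilon)\rceil$ and $\epsilon_t=2^{T-t}\epsilon$. Then $\epsilon_0\ge1$, $\epsilon_T=\epsilon$, and $\epsilon_t<1$ for $t\ge1$. For $1\le t\le T$, define
$$
\tau_t=\tfrac13B_d^{-d}\epsilon_t^{(d+1)/2},\qquad\ell_t=\Big\lceil\frac{4(2\epsilon_t+\sigma^2)}{\tau_t^2}\Big\rceil .
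$$
Let $K_t$ be the least odd integer that is at least $8\log(2^{T-t+1}D(n)/\delta)$.

Start from $f_0=0$. In round $t$, draw $K_t$ fresh blocks of size $\ell_t$. For each $|S|\le d$, compute
$$
a_S=\theta_S(f_{t-1})+\operatorname{MOM}\big((Y-f_{t-1}(X))X^S\big),
$$
and set
$$
f_t=\sum_{S:\ |a_S|>2\tau_t}a_Sx^S .
$$
The output is $f_T$.

Condition on the earlier rounds, and assume that $\|f_{t-1}-f\|^2\le\epsilon_{t-1}$. This holds for $t=1$. The variable $(Y-f_{t-1}(X))X^S$ has mean $\theta_S(f)-\theta_S(f_{t-1})$ and second moment at most $2\epsilon_t+\sigma^2$. By Proposition 3, we have $|a_S-\theta_S(f)|\le\tau_t$ for all $S$, except with probability at most $2^{-(T-t+1)}\delta$.

On this event, a retained coefficient has $|\theta_S(f)|>\tau_t$ and error at most $\tau_t$. A discarded coefficient has error $|\theta_S(f)|\le3\tau_t$. Hence, by Proposition 1,
$$
\|f_t-f\|^2\le\sum_S\min\{|\theta_S(f)|,3\tau_t\}^2\le(3\tau_t)^{2-q}B_d^q=\epsilon_t .
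$$
The failure probabilities sum to less than $\delta$, so the accuracy claim follows by induction.

The number of examples is
$$
\sum_{t=1}^TK_t\ell_t\le CB_d^{2d}\Big(1+\frac{\sigma^2}\epsilon\Big)\epsilon^{-d}\sum_{j\ge0}2^{-jd}\Big(j+1+\log\frac{D(n)}\delta\Big),
$$
which has the stated order. Each example costs $O(dD(n))$ operations, and medians can be computed in linear time. ∎

### Proof of Theorem 6

We have
$$
f_O(x):=\operatorname{tr}(O\varrho_x)=\sum_P3^{-|P|}\alpha_P\,x^{S(P)},
$$
where $P\mapsto S(P)$ is injective and $|S(P)|=|P|$. Thus $f_O\in\mathcal F_{3n,d}$; this is the reduction of [25]. An estimate of $f_O$ with squared error $9^{-d}\epsilon$ yields coefficients $\hat\alpha_P=3^{|P|}\theta_{S(P)}(\hat f)$ with loss at most $\epsilon$. So $N^*(3n,d,9^{-d}\epsilon,\sigma)$ examples suffice.

Conversely, for $f\in\mathcal F_{n,d}$, put
$$
O=6^{-d}\sum_S3^{|S|}\theta_S(f)\prod_{i\in S}\mathsf Z_i .
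$$
Its eigenvalues are $6^{-d}f(3z)$ for $z\in\{-1,1\}^n$. They lie in $[-1,1]$, by Chebyshev's bound applied to $t\mapsto f(tz)$. Also
$$
f_O(x)=6^{-d}f(x_{1,3},\dots,x_{n,3}).
$$
An example for $f$ with noise level $6^d\sigma$ can therefore be converted into an example for $O$ with noise level $\sigma$. One draws the other $2n$ coordinates at random and divides the label by $6^d$.

An estimate of $O$ with loss $\epsilon$ gives an estimate of $f$ with squared error at most $36^d\epsilon$. So at least $N^*(n,d,36^d\epsilon,6^d\sigma)$ examples are needed. By Theorem 4, both bounds are $\asymp_d(1+\sigma^2/\epsilon)\Psi$. ∎
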